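\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nonlinear stability of Alfv\'en waves]{On three dimensional magnetohydrodynamics: a short proof of the nonlinear stability of Alfv\'en waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Xu and Yu proved that small perturbations of a constant magnetic field generate global solutions of the three dimensional incompressible MHD system, with a threshold independent of the viscosity. They also obtained uniform weighted bounds on energies, characteristic fluxes and diffusion. We give a short proof of their theorem, all of these bounds included. It has three features.

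\smallskip
\noindent$\bullet$ Derivatives of every order are controlled by one linear energy identity with explicit weights.

\noindent$\bullet$ The pressure is controlled by Plancherel's theorem and two integrations by parts.

\noindent$\bullet$ The characteristic geometry plays no part in the continuity argument. It is recovered afterwards.
\end{abstract}

\maketitle

\section{Introduction}

In an electrically conducting fluid, the lines of the magnetic field are under tension. When a uniform field is disturbed, this tension sends two transverse waves along the field lines, one in each direction. These are the waves discovered by Alfv\'en \cite{Alfven}. They do not disperse, and a small viscosity damps them only after a very long time. They are stable because each wave interacts only with the other, and the two move apart.

With unit density, and with viscosity and resistivity both equal to $\mu\ge0$, the velocity $v$, the magnetic field $b$ and the total pressure $p$ on $\R^3$ obey
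\begin{equation*}
\begin{split}
\p_tv+v\cdot\na v&=-\na p+b\cdot\na b+\mu\Delta v,\\
\p_tb+v\cdot\na b&=b\cdot\na v+\mu\Delta b,\qquad \dv v=\dv b=0.
\end{split}
\end{equation*}
We study solutions near $(v,b)=(0,B_0)$, where $B_0=(0,0,1)$.

\subsection{Main theorem (first version) and previous works}
In the Els\"asser variables $Z_\pm=v\pm b$ and $z_\pm=Z_\pm\mp B_0$, the system becomes
\begin{equation}\label{MHD}
\p_tz_\pm+Z_\mp\cdot\na z_\pm-\mu\Delta z_\pm=-\na p,\qquad \dv z_\pm=0.
\end{equation}
All initial data are divergence free. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, and $\jb{x}=(R^2+|x|^2)^{1/2}$ with $R=100$. The size of the data is measured by
\[
I_n^2=\sum_{+,-}\Big(\big\|\log^2\jb{x}\,z_\pm(0)\big\|^2+\sum_{k=1}^n\big\|\jb{x}\log^2\jb{x}\,\na^kz_\pm(0)\big\|^2\Big).
\]

\begin{theorem}[First version]\label{thm1}
There is $\e_0>0$ such that, for every $\mu\ge0$ and all data with $I_3\le\e_0$, the system \eqref{MHD} has a unique global solution $z_\pm\in C([0,\infty);H^3)$. If the data belong to $H^k$ for some $k>3$, then $z_\pm\in C([0,\infty);H^k)$. Thus smooth data give a smooth solution.
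\end{theorem}

This contains the main theorem of He, Xu and Yu \cite[Theorem 1.1]{HXY}. Their hypothesis involves at least six derivatives and any $R\ge100$, and $I_n$ increases with both $n$ and $R$.

The ideal case $\mu=0$ goes back to Bardos, Sulem and Sulem \cite{BSS}, who worked in weighted H\"older spaces. The proof in \cite{HXY} uses weights transported by the solution and a bootstrap on the flow maps. It treats separately the lowest order terms, the first order terms, the vorticity and the top order terms.

Cai and Lei \cite{CL} gave a shorter proof, valid in all dimensions $d\ge2$. They use the weights $\jb{x\pm tB_0}$, Alinhac's ghost weight \cite{Alinhac}, and Calder\'on--Zygmund theory with $A_2$ weights. They require faster decay than \cite{HXY} and, for $\mu>0$, data in $\dot H^{-1}$. Wei and Zhang \cite{WZ1} treated slabs and unequal diffusion coefficients.

The shortest earlier proof of global existence that we know is in a second paper of Wei and Zhang \cite{WZ2}. It covers Theorem \ref{thm1}, with a weaker decay hypothesis and on more general domains. They derive parabolic inequalities for localized Sobolev norms and bound the pressure pointwise through the Newtonian kernel. They then prove a comparison principle for the resulting nonlocal quadratic system and construct a supersolution. Their theorem gives an unweighted Sobolev bound. It does not give the weighted energy, flux and diffusion estimates in the second version of the theorem of \cite{HXY}, to which we now turn.

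\subsection{The characteristic geometries}
Let $L_\pm=\p_t+Z_\pm\cdot\na$. Define the maps $x^\pm(t,x)\in\R^3$ and the functions $u_\pm$ by
\[
L_\pm x^\pm=0,\qquad x^\pm|_{t=0}=x,\qquad u_\pm=x_3^\pm .
\]
The characteristic hypersurfaces are $C^\pm_a=\{t\ge0,\ u_\pm=a\}$, with Euclidean surface measure $d\sigma$. The wave $z_+$ is carried by $L_-$. Hence its natural weights are functions of $x^-$, and it crosses each $C^+_a$.

\subsection{Main theorems (second version)}
The weights of \cite{HXY} are
\[
\lambda_{\pm,0}=\log^4\jb{x^\mp},\qquad \lambda_{\pm,k}=\jb{x^\mp}^2\log^4\jb{x^\mp}\quad(k\ge1).
\]
We collect the energies, fluxes and diffusions of order at most $n$ in
\begin{multline*}
\mathcal N_n=\sum_{+,-}\sum_{k=0}^n\Big(\sup_{t\ge0}\int_{\R^3}\lambda_{\pm,k}|\na^kz_\pm|^2dx
+\sup_{a\in\R}\int_{C^\pm_a}\lambda_{\pm,k}|\na^kz_\pm|^2d\sigma\\
+\mu\int_0^\infty\!\!\int_{\R^3}\lambda_{\pm,k}|\na^{k+1}z_\pm|^2dxdt\Big).
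\end{multline*}

\begin{theorem}[Second version, with \emph{a priori} estimates]\label{thm2}
For each $n\ge3$ there are $\e_0,C>0$, depending only on $n$, with the following property. If $\mu\ge0$, $I_3\le\e_0$ and $I_n<\infty$, then the solution is global and
\begin{equation}\label{main}
\mathcal N_n\le CI_n^2.
\end{equation}
\end{theorem}

To recover \cite[Theorem 1.2]{HXY}, let $N_*\ge5$ and $0\le\mu\le1$ (the viscosity is small in \cite{HXY}). The quantity assumed small there is
\[
\mathcal E^\mu(0)=I_{N_*+1}^2+\mu\sum_{+,-}\big\|\jb{x}\log^2\jb{x}\,\na^{N_*+2}z_\pm(0)\big\|^2 .
\]
It dominates $I_3^2$, $I_{N_*+1}^2$ and $\mu I_{N_*+2}^2$. So \eqref{main} with $n=N_*+1$ and, if $\mu>0$, with $n=N_*+2$ gives
\[
\mathcal N_{N_*+1}+\mu\,\mathcal N_{N_*+2}\le C\mathcal E^\mu(0).
\]
The left side controls every term estimated in that theorem. It also contains the fluxes of all derivatives, whereas above first order \cite{HXY} bounds only those of the vorticity.

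For the ideal system, decay in the direction of $B_0$ is enough. The next statement contains \cite[Theorem 1.3]{HXY}.

\begin{theorem}[The ideal case]\label{thm3}
Let $\mu=0$ and $0<\delta<1$. Replace every $\lambda_{\pm,k}$ by $\jb{u_\mp}^{2+2\delta}$, and replace $I_n^2$ by $\sum_{+,-}\sum_{k=0}^n\|\jb{x_3}^{1+\delta}\na^kz_\pm(0)\|^2$. Then Theorems \ref{thm1} and \ref{thm2} remain true, with constants that also depend on $\delta$.
\end{theorem}

The applications to scattering and to viscous decay given in \cite{HXY} are not revisited here.

\subsection{Comments on the proof}\ 

\smallskip
\noindent$\bullet$ \textbf{Straight weights suffice.} Although the energy puts only a logarithmic weight on $z_\pm$, the embedding $\dot H^1\subset L^6$ shows that $z_\pm$ has the same integrable pointwise decay as $\na z_\pm$. For the initial data this decay was noted in \cite{WZ2}. We use it at all times. It makes the error caused by explicit weights harmless, and it keeps the characteristics within a bounded distance of straight lines.

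\smallskip
\noindent$\bullet$ \textbf{The pressure.} The natural weight for $\na^2p$ grows too fast to have its square in $A_2$. However, $\Delta p$ can be written in three ways, with two, one or no derivatives outside the product of the two waves. Each integration by parts passes from one form to the next and lowers the weight by one power. The leftover logarithm is bounded by a function of $t$ alone, and we end with an unweighted $L^2$ estimate. Theorems \ref{thm1} and \ref{thm2} therefore need no kernel estimates, no weighted singular integrals and no vorticity.

\smallskip
\noindent$\bullet$ \textbf{One linear estimate.} A multiplier that increases across a layer of width comparable to $\mu$ gives energy, flux and diffusion together, for every $\mu\ge0$. We apply it to planes to close the bootstrap, and then to the true characteristic hypersurfaces. The resulting inequality is linear in the highest norm, so no top order argument is needed.

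\smallskip
\noindent$\bullet$ \textbf{What is borrowed.} The two levels of weights, the fluxes, and the use of Hardy and trace inequalities for viscous terms come from \cite{HXY}. The straight weights, the space-time norm and the monotone multiplier follow \cite{BSS,CL,Alinhac}. An integration by parts for the pressure also occurs in \cite{CL}, there combined with $A_2$ theory. The length scale $\mu$ for crossing viscous waves appears in \cite{BB} and \cite{WZ2}.

\section{Main a priori estimates}

\subsection{Ansatz for the method of continuity}
We use the classical local theory \cite{ST,Schmidt,CKS} in the following form. For $\mu\ge0$ and data in $H^n$, $n\ge3$, there is a unique maximal solution $z_\pm\in C([0,T^*);H^n)$, and $\sqrt\mu\,\na z_\pm\in L^2_{\rm loc}([0,T^*);H^n)$. The time $T^*$ does not depend on $n$, and $T^*=\infty$ if the $H^3$ norm stays bounded. The pressure is the $L^2$ solution of
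\begin{equation}\label{p}
-\Delta p=\p_i\p_j(z_-^iz_+^j)=\dv(z_\mp\cdot\na z_\pm)=\p_iz_-^j\,\p_jz_+^i .
\end{equation}

Let $n\ge3$ and $I_n<\infty$. Let $M\ge e^8$ be an absolute constant, to be chosen in Section \ref{sec:all}. Fix $0<T<T^*$, and for $0\le t\le T$ set
\[
r_\pm=M+\min\{|x\pm tB_0|,T\},\qquad \ell_\pm=\log^2r_\pm,\qquad W_\pm=r_\pm\ell_\pm .
\]
The weight attached to $\p^\al z_\pm$ is
\[
w_{\pm,0}=\ell_\pm,\qquad w_{\pm,\al}=W_\pm\quad(\al\ne0).
\]
Because of the cut at $T$, these weights are bounded and Lipschitz, so all norms below are finite.

Fix $s\in[0,T]$, and write $\tn{\cdot}$ for the norm of $L^2([0,s]\times\R^3)$. Define
\[
X_n^2=X_n(s)^2=\sum_{+,-}\sum_{|\al|\le n}\Big(\sup_{0\le t\le s}\|w_{\pm,\al}\p^\al z_\pm\|^2+\tn{w_{\pm,\al}W_\mp^{-1/2}\p^\al z_\pm}^2\Big).
\]
Our only ansatz is
\begin{equation}\label{ansatz}
\boxed{\ |z_\pm|\le1\quad\text{on }[0,s]\times\R^3.\ }
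\end{equation}
Constants in $\lesssim$ may depend on $n$, but never on $\mu$, $s$ or $T$. The symmetry $z_\pm(t,x)\mapsto-z_\mp(t,-x)$ exchanges the two waves and their weights, so it suffices to prove each estimate for one sign.

\subsection{Preliminary estimates}
Direct differentiation gives
\begin{equation}\label{dw}
(\p_t\mp\p_3)r_\pm=0,\qquad|\na r_\pm|\le1,\qquad|\na W_\pm|\le2\ell_\pm,\qquad|\na\ell_\pm|\le\frac{2\ell_\pm}{|x\pm tB_0|\log M}.
\end{equation}
Any product $m$ of powers of $r_\pm$ and $\ell_\pm$ satisfies $|\na m|\lesssim m$. It is therefore comparable to a constant on each unit cube.

The separation of the two waves gives $M+t\le\max\{r_+,r_-\}$. Also $r_\pm\le r_\mp+2t\le(M+t)r_\mp$. With $\ell_0=\log^2(M+t)$, it follows that
\begin{equation}\label{sep}
\ell_0\le\ell_+\ell_-\le\ell_\pm W_\mp^{1/2},\qquad \ell_\pm\le\ell_0\ell_\mp .
\end{equation}

\begin{lemma}[\textbf{Sobolev inequality}]\label{sob}
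On $[0,s]\times\R^3$ we have $W_\pm(|z_\pm|+|\na z_\pm|)\lesssim X_3$.
\end{lemma}

\begin{proof}
We drop the subscripts. By $\dot H^1\subset L^6$ and \eqref{dw},
\[
\|Wz\|_{L^6}\lesssim\|\na(Wz)\|\le\|W\na z\|+2\|\ell z\|\lesssim X_3 .
\]
On each unit cube $Q$ we have $\|z\|_{W^{1,\infty}(Q)}\lesssim\|z\|_{L^6(Q)}+\|\na z\|_{H^2(Q)}$. Multiply this by the value of $W$ at the center of $Q$.
\end{proof}

\begin{lemma}[\textbf{Products}]\label{prod}
Let $m_\pm=W_\pm W_\mp^{1/2}$. For $|\al|\le n$ and $|\beta|+|\gamma|\le n-1$,
\[
\tn{w_{\pm,\al}W_\mp^{1/2}\,|z_\mp|\,|\p^\al z_\pm|\,}+\tn{m_\pm\,|\na\p^\beta z_\mp|\,|\na\p^\gamma z_\pm|\,}\lesssim X_3X_n .
\]
\end{lemma}

\begin{proof}
For the first term, Lemma \ref{sob} gives $W_\mp^{1/2}|z_\mp|\lesssim X_3W_\mp^{-1/2}$.

For the second term, we use the standard product inequality \cite[Chapter 13, \S3]{Taylor}, combined with $H^2\subset L^\infty$ and extension from a unit cube $Q$:
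\[
\|\p^\beta f\,\p^\gamma g\|_{L^2(Q)}\lesssim\|f\|_{H^2(Q)}\|g\|_{H^{n-1}(Q)}+\|f\|_{H^{n-1}(Q)}\|g\|_{H^2(Q)} .
\]
Take $f=\na z_-$ and $g=\na z_+$, and write $m_+=W_-\cdot W_+W_-^{-1/2}$. Attach the first factor to $f$ and the second to $g$; both are comparable to constants on $Q$. Now square, sum over the cubes of a unit lattice, and integrate in time. The norms of $f$ are bounded by the first part of $X_3$ or $X_n$, and those of $g$ by the second part.
\end{proof}

\subsection{Energy estimates for linear equations}
We call a $C^1$ function $u(t,x)$ with bounded derivatives \emph{admissible for $z_\pm$} if
\[
|\na u-B_0|\le\tfrac12,\qquad \mp L_\mp u\ge1 .
\]
Its level sets are graphs over the variables $(t,x_1,x_2)$. Under \eqref{ansatz}, the function $x_3\mp t$ is admissible for $z_\pm$. For a weight $w$ and a vector field $f$, set
\[
N_u(w,f)=\sup_{0\le t\le s}\|wf\|^2+\sup_{a\in\R}\int_{\{u=a,\ 0\le t\le s\}}w^2|f|^2dx_1dx_2dt+\mu\tn{w\na f}^2 .
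\]

\begin{proposition}\label{lin}
Let $u$ be admissible for $z_+$. Let $w>0$ be bounded and Lipschitz, with $(\p_t-\p_3)w=0$ and $|\na w|\le w$. Suppose that $f\in C([0,s];L^2)$ solves $(L_--\mu\Delta)f=\rho$, where $\rho$ and $\sqrt\mu\,\na f$ lie in $L^2_{t,x}$. Then, with a numerical constant $C_0$,
\[
N_u(w,f)\le C_0\Big(\|wf|_{t=0}\|^2+\int_0^s\!\!\int w^2|f|\big(|\rho|+|z_-||f|\big)\,dxdt+\mu\tn{\,|\na w|f}^2\Big).
\]
\end{proposition}

\begin{proof}
Let $A$ denote the expression in parentheses. Fix $a\in\R$ and $\theta>0$ with $\theta\ge16\mu$. Let $G$ equal $1$ on $(-\infty,a]$, equal $2$ on $[a+\theta,\infty)$, and be linear in between. Multiply the equation by $2G(u)w^2f$. Since $\dv Z_-=0$ and $L_-w=z_-\cdot\na w$, we obtain
\begin{multline*}
\frac{d}{dt}\int Gw^2|f|^2+\int G'(-L_-u)\,w^2|f|^2+2\mu\int Gw^2|\na f|^2\\
=2\int Gw\big(wf\cdot\rho+(z_-\cdot\na w)|f|^2\big)-2\mu\int f\cdot\p_if\,\big(2Gw\,\p_iw+G'w^2\p_iu\big).
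\end{multline*}
As $Z_-$ is Lipschitz, Friedrichs mollification justifies this identity at the stated regularity. The two viscous errors are bounded pointwise by
\begin{align*}
4\mu Gw|\na w||f||\na f|&\le\mu Gw^2|\na f|^2+8\mu|\na w|^2|f|^2,\\
4\mu G'w^2|f||\na f|&\le\tfrac12G'w^2|f|^2+8\mu^2G'w^2|\na f|^2 .
\end{align*}
Moreover $8\mu^2G'\le\mu/2$ and $-L_-u\ge1$. Integrating in time, we get
\begin{equation}\label{layer}
\sup_t\|wf\|^2+\frac1\theta\iint_{\{a<u<a+\theta\}}w^2|f|^2dxdt+\mu\tn{w\na f}^2\le CA
\end{equation}
with a numerical constant $C$.

It remains to pass from the layer to its boundary. If $\mu=0$, let $\theta\to0$ and use Fatou's lemma. Here $f$ is continuous along almost every integral curve of $L_-$, which gives meaning to its trace.

If $\mu>0$, take $\theta=16\mu$. Each line parallel to the $x_3$-axis meets the layer in an interval $J$ with $\frac23\theta\le|J|\le2\theta$. At an endpoint of $J$, any function $\phi$ satisfies $|\phi|^2\le2|J|^{-1}\int_J|\phi|^2+2|J|\int_J|\phi'|^2$. Hence
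\[
\int_{\{u=a\}}w^2|f|^2dx_1dx_2dt\le\frac3\theta\iint_{\{a<u<a+\theta\}}w^2|f|^2dxdt+64\mu\tn{\p_3(wf)}^2 .
\]
By \eqref{layer}, the right side is at most a numerical multiple of $A$.
\end{proof}

\subsection{Estimates on the pressure}

\begin{proposition}\label{press}
For $|\al|\le n$ we have $\tn{w_{\pm,\al}W_\mp^{1/2}\na\p^\al p}\lesssim X_3X_n$.
\end{proposition}

\begin{proof}
We use the three expressions in \eqref{p} in turn.

\smallskip
\textbf{Step 1.} \emph{The gradient.} The first expression and Plancherel's theorem give $\|p\|\le\|\,|z_+||z_-|\,\|$. Next put $F=z_\mp\cdot\na z_\pm$ and test $-\Delta p=\dv F$ against $r_\pm^2p$. Since $|\na r_\pm|\le1$,
\[
\|r_\pm\na p\|^2\le\big(\|r_\pm F\|+2\|p\|\big)\|r_\pm\na p\|+2\|p\|\,\|r_\pm F\| .
\]
Therefore
\[
\|r_\pm\na p\|\lesssim\big\|r_\pm|z_\mp||\na z_\pm|\big\|+\big\||z_\mp||z_\pm|\big\| .
\]
Multiply by $\ell_0$, which depends only on $t$ and is at most $\ell_\pm W_\mp^{1/2}$ by \eqref{sep}. Then Lemma \ref{prod} gives
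\begin{equation}\label{grad}
\tn{\ell_0(r_++r_-)\na p}\lesssim X_3X_n .
\end{equation}
On the other hand, $\ell_+\le\ell_0\ell_-$ and $\ell_-^3\lesssim r_-$, so
\begin{equation}\label{key}
\ell_+W_-^{1/2}+|\na m_+|\lesssim m_+\Big(\frac1{r_+}+\frac1{r_-}\Big)=(r_++r_-)\,\ell_+\Big(\frac{\ell_-}{r_-}\Big)^{1/2}\lesssim\ell_0(r_++r_-).
\end{equation}
Together, \eqref{grad} and \eqref{key} prove the case $\al=0$. They also give $\tn{\,|\na m_+|\na p}\lesssim X_3X_n$.

\smallskip
\textbf{Step 2.} \emph{Higher derivatives.} Write $m=m_+$. For $q\in H^2$, integration by parts gives
\[
\int m^2|\na^2q|^2=\int m^2|\Delta q|^2+2\int m\,\p_jm\,(\p_jq\,\Delta q-\p_iq\,\p_i\p_jq),
\]
and hence
\begin{equation}\label{ell}
\|m\na^2q\|\lesssim\|m\Delta q\|+\|\,|\na m|\na q\|.
\end{equation}
Take $q=\p^\beta p$ with $|\beta|\le n-1$. By the last expression in \eqref{p} and Lemma \ref{prod}, we have $\tn{m\Delta q}\lesssim X_3X_n$. For $\beta=0$, the last term of \eqref{ell} was bounded in Step 1. For $\beta\ne0$, use $|\na m|\lesssim m$ and induction on $|\beta|$.
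\end{proof}

\subsection{Energy estimates at all orders}\label{sec:all}

\begin{proposition}\label{total}
Assume \eqref{ansatz}. For every $u$ admissible for $z_\pm$ and every $|\al|\le n$,
\begin{equation}\label{Nest}
N_u(w_{\pm,\al},\p^\al z_\pm)\lesssim I_n^2+X_3X_n^2 .
\end{equation}
Moreover,
\begin{equation}\label{Xest}
X_n^2\lesssim I_n^2+X_3X_n^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $f=\p^\al z_+$ and $w=w_{+,\al}$. Then
\[
(L_--\mu\Delta)f=\rho,\qquad\rho=-\na\p^\al p-[\p^\al,z_-\cdot\na]z_+ .
\]
The commutator vanishes for $\al=0$. Otherwise it is a sum of products of $\na\p^\beta z_-$ and $\na\p^\gamma z_+$ with $|\beta|+|\gamma|\le n-1$. By Lemma \ref{prod} and Proposition \ref{press},
\[
\int_0^s\!\!\int w^2|f|\big(|\rho|+|z_-||f|\big)\le\tn{wW_-^{-1/2}f}\;\tn{wW_-^{1/2}(|\rho|+|z_-||f|)}\lesssim X_3X_n^2 .
\]
Proposition \ref{lin} therefore yields
\begin{equation}\label{pre}
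N_u(w,f)\le C(I_n^2+X_3X_n^2)+C_0\mu\tn{\,|\na w|f}^2 .
\end{equation}

Suppose first that $\al=0$, so that $w=\ell_+$. We apply \eqref{dw} and Hardy's inequality $\|\phi/|x-x_0|\|\le2\|\na\phi\|$ with $\phi=wf$:
\[
\|\,|\na w|f\|\le\frac4{\log M}\|\na(wf)\|\le\frac4{\log M}\big(\|w\na f\|+\|\,|\na w|f\|\big).
\]
Thus $\|\,|\na w|f\|\le8(\log M)^{-1}\|w\na f\|$. We now fix $M\ge e^8$ with $\log^2M\ge128\,C_0$. The last term of \eqref{pre} is then absorbed by the left side.

If $\al\neq0$, write $\p^\al=\p_i\p^{\al'}$. Since $|\na w|\le2\ell_+\le2w_{+,\al'}$, the last term of \eqref{pre} is at most $4C_0N_u(w_{+,\al'},\p^{\al'}z_+)$. Induction on $|\al|$ proves \eqref{Nest}.

To prove \eqref{Xest}, note that
\[
W_-^{-1}\le T^{-1}+h(x_3-t),\qquad\text{where}\quad h(a)=\frac1{(M+|a|)\log^2(M+|a|)}\in L^1(\R).
\]
Since $s\le T$, slicing by the planes $x_3-t=a$ gives
\[
\tn{wW_-^{-1/2}f}^2\le\big(1+\|h\|_{L^1}\big)N_{x_3-t}(w,f).
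\]
So \eqref{Xest} follows from \eqref{Nest}.
\end{proof}

\section{Proof of main theorems}

\subsection{Proof of Theorem \ref{thm1}}
Fix $T<T^*$. The function $X_3(s)$ is continuous on $[0,T]$, and $X_3(0)\lesssim I_3$. By Lemma \ref{sob}, there is an absolute constant $c>0$ such that $X_3(s)\le c$ implies \eqref{ansatz}. As long as this holds, \eqref{Xest} reads $X_3^2\le C(I_3^2+X_3^3)$. For small $\e_0$, the method of continuity gives
\begin{equation}\label{small}
X_3(T)\lesssim I_3\le\e_0,
\end{equation}
uniformly in $T$ and $\mu$. The $H^3$ norm therefore stays bounded, and $T^*=\infty$. Uniqueness and the persistence of higher regularity are part of the local theory. \qed

\subsection{Proof of Theorem \ref{thm2}}\ 

\smallskip
\textbf{Step 1.} \emph{Estimates with straight weights.} Take $s=T$, and take $\e_0$ small in terms of $n$. By \eqref{small}, the last term of \eqref{Xest} can be absorbed, so $X_n\lesssim I_n$. Then \eqref{Nest} gives
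\begin{equation}\label{final}
N_u(w_{\pm,\al},\p^\al z_\pm)\lesssim I_n^2\qquad(|\al|\le n)
\end{equation}
for every admissible $u$. Now let $T\to\infty$. By monotone convergence, \eqref{final} holds on $[0,\infty)$ with the uncut weights built from $r_\pm=M+|x\pm tB_0|$. In the same way, Lemma \ref{sob} gives
\begin{equation}\label{decay}
|z_\pm|+|\na z_\pm|\lesssim\e_0\,h(x_3\pm t).
\end{equation}

\smallskip
\textbf{Step 2.} \emph{The characteristic geometry.} Let $\psi_\pm(t,y)$ be the flow of $Z_\pm$, so that $x^\pm(t,\cdot)=\psi_\pm(t,\cdot)^{-1}$. Along this flow, $x_3\pm t$ is monotone with speed $|\pm2+z_\pm^3|\ge1$. Hence \eqref{decay} implies
\[
\int_0^\infty\big(|z_\pm|+|\na z_\pm|\big)(t,\psi_\pm(t,y))\,dt\lesssim\e_0 .
\]
We integrate the equations
\[
\p_t(\psi_\pm\mp tB_0)=z_\pm\circ\psi_\pm,\qquad \p_t\na\psi_\pm=(\na z_\pm\circ\psi_\pm)\na\psi_\pm,
\]
using Gronwall's inequality for the second. This gives $|\psi_\pm-y\mp tB_0|+|\na\psi_\pm-\mathrm{Id}|\lesssim\e_0$, and so
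\[
|x^\pm-(x\mp tB_0)|+|\na x^\pm-\mathrm{Id}|\lesssim\e_0 .
\]
There are three consequences.
\begin{itemize}
\item $\jb{x^\mp}$ is comparable to $r_\pm$, so $\lambda_{\pm,|\al|}$ is comparable to $w_{\pm,\al}^2$.
\item $u_\pm$ is admissible for $z_\pm$. Indeed, $\na u_\pm=B_0+O(\e_0)$, the derivative $\p_tu_\pm=-Z_\pm\cdot\na u_\pm$ is bounded, and $L_\mp u_\pm=(Z_\mp-Z_\pm)\cdot\na u_\pm=\mp2+O(\e_0)$.
\item On $C^\pm_a$ we have $d\sigma=|\na_{t,x}u_\pm|(\p_3u_\pm)^{-1}dx_1dx_2dt\lesssim dx_1dx_2dt$.
\end{itemize}
Thus \eqref{final} with $u=u_\pm$ is the estimate \eqref{main}. \qed

\subsection{Proof of Theorem \ref{thm3}}
Let $\omega=1+\delta$ and $\nu=\min\{\omega,2-\delta\}$. Then $1<\nu\le\omega$ and $\kappa=\omega+\nu/2<5/2$. We repeat the argument with
\begin{gather*}
r_\pm=M+\min\{|x_3\pm t|,T\},\qquad w_{\pm,\al}=r_\pm^\omega\ \text{ for all }\al,\\
W_\pm=r_\pm^\nu,\qquad m_\pm=r_\pm^\omega W_\mp^{1/2},\qquad h(a)=(M+|a|)^{-\nu}.
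\end{gather*}
Since $W_\pm\le w_{\pm,\al}$, Lemma \ref{sob} is now the Sobolev embedding on unit cubes. Lemma \ref{prod} holds with the factorization $m_+=W_-\cdot r_+^\omega W_-^{-1/2}$. Proposition \ref{lin} applies as stated, and the last term of \eqref{pre} vanishes. Only Step 1 of Proposition \ref{press} needs a replacement, namely
\begin{equation}\label{ideal}
\tn{m_+\na p}\lesssim X_3X_n .
\end{equation}
Step 2 of that proposition then applies, because $|\na m_+|\lesssim m_+$.

To prove \eqref{ideal}, we split the kernel as in \cite{HXY}. Let $\Gamma=(4\pi|x|)^{-1}$, and let $\chi\in C_c^\infty(\R^3)$ equal $1$ near the origin. By \eqref{p},
\[
\na p=(\chi\na\Gamma)*(\p_iz_-^j\,\p_jz_+^i)+\p_i\p_j\big((1-\chi)\na\Gamma\big)*(z_-^iz_+^j).
\]
The first kernel is integrable with compact support, and the second is $O((1+|x|)^{-4})$. We have $m_+(t,x)\le(1+|x-y|)^\kappa m_+(t,y)$, and $(1+|x|)^{\kappa-4}\in L^2(\R^3)$. Young's inequality and the Cauchy--Schwarz inequality therefore give
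\[
\|m_+\na p\|\lesssim\big\|m_+|\na z_-||\na z_+|\big\|+\|W_-z_-\|\,\|r_+^\omega W_-^{-1/2}z_+\| .
\]
Taking the $L^2$ norm in time and using Lemma \ref{prod} proves \eqref{ideal}.

Since $h$ is integrable, Proposition \ref{total} and the two preceding subsections now apply unchanged. In the last step, $\jb{u_\mp}$ is comparable to $M+|x_3\pm t|$, which gives the weights of the theorem. \qed

\end{document}
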